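\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\AS}{\mathcal{A}}
\newcommand{\DS}{\mathcal{D}}
\newcommand{\IS}{\mathcal{I}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\Fun}{\mathcal{C}}
\newcommand{\PB}{\mathbf{P}}
\newcommand{\AB}{\mathbf{A}}
\newcommand{\FB}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\boldsymbol{\varepsilon}}
\newcommand{\R}{\mathbb{R}}
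\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ld}{{}^{\vee}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Res}{Res}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{Constructing all categorical idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct every idempotent coalgebra in the bounded above homotopy category of an additive monoidal category from a bounded complex satisfying a finite condition. This extends Hogancamp's construction from counital objects. For Hecke, Temperley--Lieb and fiat categories we show that the central idempotents are classified by two-sided cells. An example shows that this classification fails for general rigid categories, and that not every idempotent is an infinite power of a bounded complex.
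\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Categorical idempotents are complexes which play the role of projectors such as the Jones--Wenzl idempotents and the Young symmetrizers. They underlie colored link homology and the diagonalization of full twists \cite{CK,Roz,EH}. Hogancamp \cite{Hog20} showed that many of them have a common origin. Let $(\AS,\star,\one)$ be an additive monoidal category and let $\e:C\to\one$ be a \emph{counital object}, meaning that $\e\star\id_C$ and $\id_C\star\e$ are split epimorphisms. His main theorem \cite[Theorem 3.12]{Hog20} says that the bar complex
\[
\PB_C\ =\ \cdots\to C^{\star3}\to C^{\star2}\to\underline{C}
\]
is an idempotent coalgebra in $\KC^-(\AS)$. It also describes the complexes which $\PB_C$ fixes, and characterizes $\PB_C$ uniquely.

This does not account for all idempotents. Some cannot be moved into non-positive degrees, already for Soergel bimodules of type $A_2$ (Example \ref{ex:conjugate}). Others lie in non-positive degrees and still come from no counital object (Example \ref{ex:perfect}). The partial converse in \cite[Lemma 5.2]{Hog20} assumes that each term of the idempotent is annihilated by the complementary idempotent.

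In this paper we extend the theorem to a construction of \emph{all} idempotent coalgebras in $\KC^-(\AS)$, with no hypothesis on $\AS$. We then determine when the original construction is enough.

\subsection{Summary}
Section \ref{s:prelim} sets up estimates for the connectivity $v(X)$ of a complex. Here $v(X)\ge n$ means that $X$ is homotopy equivalent to a complex in degrees $\le -n$.

Section \ref{s:construction} contains the construction. Let $N\geq 0$. We call a chain map $\e:Q\to\one$ with cone $\FB$ an \emph{$N$-counital complex} if
\[
v(Q)\ge -N,\qquad v(Q\star\FB)>N,\qquad v(\FB\star Q)>N.
\]
For an object of $\AS$ and $N=0$ this is Hogancamp's condition. The bar complex $\PB_Q$ need not be idempotent, but its powers converge. Our main theorem (Theorem \ref{thm:main}) says that
\[
\PB_Q^\infty\ :=\ \lim\big(\cdots\to\PB_Q^{\star3}\to\PB_Q^{\star2}\to\PB_Q\big)
\]
is an idempotent coalgebra in degrees $\le N$, and that every idempotent coalgebra in degrees $\le N$ arises in this way from some $Q$ in degrees $[-2N-1,N]$. The theorem also describes the complexes fixed and killed by $\PB_Q^\infty$, and characterizes it. Corollary \ref{cor:order} gives a finite test for when two counital complexes yield the same idempotent.

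In \S\ref{s:degreezero} we treat non-positive degrees, where the answer is simpler. A morphism $\e:C\to\one$ is the degree zero part of such an idempotent if and only if $\e$ factors through $\e\star\e$ (Theorem \ref{thm:zero}). If $\AS$ is Krull--Schmidt, then these idempotents are exactly the complexes $\PB_C$ (Corollary \ref{cor:KS}).

In \S\ref{s:central} we consider central idempotents in a rigid Krull--Schmidt category. Suppose that $\AS$ is fiat, or has a duality fixing the indecomposables up to shift. We show that every central idempotent is then some $\PB_C$, so that central idempotents correspond to two-sided tensor ideals (Theorem \ref{thm:central}).

Section \ref{s:examples} applies this to Hecke and Temperley--Lieb categories, and ends with an example which rules out three natural strengthenings (Theorem \ref{thm:delannoy}). A central idempotent in a rigid Krull--Schmidt category need not be any $\PB_C$, even if the category is symmetric and Hom-finite. An idempotent algebra need not be an infinite power of a bounded complex. Finally, the limit in the definition of $\PB_Q^\infty$ cannot be omitted.

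\begin{remark}
Theorem \ref{thm:main} reduces idempotents to finite data, but it does not list them. For Soergel bimodules we obtain a list only for the idempotents which are central or lie in non-positive degrees. We do not claim that the range $[-2N-1,N]$ is the shortest possible.
\end{remark}

\subsection{Some remarks on the construction}
The general theory of idempotent (co)algebras is due to Boyarchenko--Drinfeld \cite{BD} and Hogancamp \cite{Hog17}. See also \cite{Hog25} for bar complexes and counital objects in the dg setting.

The closest results outside \cite{Hog20} belong to almost ring theory. Hebestreit and Scholze \cite{HeS} classify the connective, $\pi_0$-surjective localizations of a connective ring spectrum by idempotent ideals in $\pi_0$. Liang \cite{Li1,Li2} extends this to symmetric monoidal $\infty$-categories with a $t$-structure. Their idempotent is a limit of tensor powers of the ideal, and our convergence argument follows the pattern of the one in \cite{HeS}. Those results concern cocomplete categories and non-positive degrees. We need complexes with terms in $\AS$ itself, and we allow positive degrees. Theorem \ref{thm:zero} can be read as a finite type form of their classification. Its proof uses a noncommutative version of the determinant trick; compare Whitehead's treatment of finitely generated idempotent ideals \cite{Wh}.

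The object $D$ in Lemma \ref{lem:duality} is the Duflo involution of Mazorchuk--Miemietz \cite{MM}, and the fiat case rests on a theorem of \cite{KMMZ}. The final example uses the Delannoy category \cite{HSS}, and is a relative of the second Delannoy category \cite{CS}. To our knowledge the algebra $R$ in it first appears in \cite{HaS}, as a non-\'etale subalgebra of an \'etale algebra. The top-degree argument at the end of Step 3 of that example is modelled on one in \cite{Cou}.

\section{Connectivity and limits}\label{s:prelim}

\subsubsection*{Notation}
Throughout, $\AS$ is an additive monoidal category, taken to be strict. Differentials raise degree, and $\KC^-(\AS)$ is the homotopy category of bounded above complexes. We abbreviate $f\star\id_X$ to $f\star X$. A complex is \emph{built from} a family of complexes if it is obtained from them by finitely many extensions, up to homotopy equivalence. By the octahedral axiom, the cone of a composite is built from the cones of its factors.

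\subsection{Connectivity}
For $X\in\KC^-(\AS)$, let $v(X)\in\Z\cup\{\infty\}$ be the supremum of those $n$ for which $X$ is homotopy equivalent to a complex in degrees $\le-n$. Clearly
\[
v(X[1])=v(X)+1,\qquad v(X\star X')\ge v(X)+v(X').
\]

\begin{lemma}\label{lem:v}
We have $v(X)\ge n$ if and only if $H^i\Hom(Y,X)=0$ for all $Y\in\AS$ and $i>-n$. In particular:
\begin{enumerate}
\item the condition $v\ge n$ is preserved by retracts and extensions;
\item $v(X)=\infty$ if and only if $X\simeq0$;
\item if $X$ lies in degrees $\le t$, then $v(X)>-t$ if and only if $d:X^{t-1}\to X^t$ is split epi.
\end{enumerate}
\end{lemma}
\begin{proof}
One direction is clear. Suppose $X$ lies in degrees $\le t$ and $H^t\Hom(X^t,X)=0$. Then the last differential has a section $s$. In the idempotent completion $X^{t-1}=K\oplus X^t$, and both $X$ and
\[
\cdots\to X^{t-3}\to X^{t-2}\oplus X^t\xrightarrow{(d,s)}X^{t-1}
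\]
are equivalent to $\cdots\to X^{t-2}\to K$. The displayed complex has terms in $\AS$ and ends in degree $t-1$, so we may iterate. This proves the criterion, (1) and (3). If every $\Hom(Y,X)$ is acyclic, one constructs a contraction of $X$ by descending induction, which gives (2).
\end{proof}

\subsection{Limits}
We call $X$ a \emph{limit} of a sequence $X_n$ if there are maps $X\to X_n$, or maps $X_n\to X$, whose cones have connectivity tending to $\infty$.

\begin{observation}\label{obs:limit}
In this case $W\star X\star W'$ is a limit of $W\star X_n\star W'$ for all $W,W'\in\KC^-(\AS)$, and $v(X)\ge\liminf v(X_n)$. In particular, if $v(X_n)\to\infty$ then $X\simeq0$.
\end{observation}

\begin{lemma}\label{lem:tower}
Let $\cdots\to X_1\to X_0$ be a tower in $\KC^-(\AS)$ with $v(\Cone(X_{n+1}\to X_n))\ge m_n$, where the integers $m_n$ increase to $\infty$. Then there are $X\in\KC^-(\AS)$ and compatible maps $\pi_n:X\to X_n$ with $v(\Cone\pi_n)\ge m_n$.
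\end{lemma}
\begin{proof}
Represent the $n$-th cone by a complex $Z_n$ in degrees $\le-m_n$. Inductively replace $X_{n+1}$ by $\Cone(X_n\to Z_n)[-1]$. The transition maps become termwise split surjections with kernels $Z_n[-1]$. The tower now stabilizes in each degree, and we let $X$ be its termwise limit.
\end{proof}

\subsection{Idempotent coalgebras}
An \emph{idempotent coalgebra} is a map $\be:\PB\to\one$ in $\KC^-(\AS)$ whose cone $\AB$ satisfies $\PB\star\AB\simeq0\simeq\AB\star\PB$. We call $\AB$ the \emph{complement} of $\PB$. Then $\PB\star X\simeq X$ if and only if $\AB\star X\simeq0$.

Write $\PB\le\PB'$ if $\be$ factors through $\be'$. This is equivalent to $\AB'\star\PB\simeq0$, and also to $\PB\star\AB'\simeq0$ \cite[Proposition 3.9]{Hog20}. If $\PB\le\PB'\le\PB$, then the maps $\PB\leftarrow\PB\star\PB'\to\PB'$ are equivalences over $\one$, and we identify $\PB$ with $\PB'$.

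\begin{lemma}\label{lem:compare}
Let $\PB$ be an idempotent coalgebra, and let $\eta:\one\to\FB$ be a map with $v(\FB\star\PB)\ge1$. If $X\star\eta$ is split mono, then $X\star\PB\simeq0$.
\end{lemma}
\begin{proof}
The map $X\star\eta^{\star n}$ is the composite of the split monomorphisms $X\star\eta\star\FB^{\star i}$, $0\le i<n$. On the other hand, $\eta^{\star n}\star\PB$ is the composite
\[
\PB\simeq\PB^{\star n}\xrightarrow{(\eta\star\PB)^{\star n}}(\FB\star\PB)^{\star n}\longrightarrow\FB^{\star n}\star\PB,
\]
where the last map applies $\be$ to all copies of $\PB$ but the last. So $X\star\PB$ is a retract of $X\star(\FB\star\PB)^{\star n}$. Hence $v(X\star\PB)\ge v(X)+n$ for all $n$.
\end{proof}

\begin{proposition}\label{prop:truncate}
Let $\PB$ be an idempotent coalgebra in degrees $\le N$, where $N\ge0$. For $r\geq 0$ let $Q\subset\PB$ be the subcomplex of terms in degrees $\ge-r$. Let $\e:Q\to\one$ be the restriction of $\be$, and let $\FB=\Cone(\e)$. Then
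\[
v(\FB\star\PB)\ge r+1-N,\qquad v(Q\star\FB)\ge r-N,\qquad v(\FB\star Q)\ge r-N.
\]
If $r\ge N$ and $\PB'$ is any idempotent coalgebra, then $\PB\le\PB'$ if and only if $\e$ factors through $\be'$.
\end{proposition}
\begin{proof}
Put $Z=\PB/Q$, so that $v(Z)\ge r+1$ and there is a triangle $Z\to\FB\to\AB$. Then $\FB\star\PB\simeq Z\star\PB$, which gives the first bound. The complex $Q\star\FB$ is built from $Q\star Z$ and $Q\star\AB\simeq Z\star\AB[-1]$. Since $v(Q),v(\AB)\ge-N$, the second bound follows. The third is symmetric.

Suppose $\e$ factors through $\be'$. Then $\AB'\star\e$ is null-homotopic, so $\AB'\to\AB'\star\FB$ is split mono. If $r\ge N$, Lemma \ref{lem:compare} gives $\AB'\star\PB\simeq0$. The converse is clear.
\end{proof}

Thus an idempotent coalgebra in degrees $\le N$ is determined by its counit and its part in degrees $[-N,N]$.

\section{Constructing idempotents}\label{s:construction}

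\subsection{Counital complexes}
\begin{definition}\label{def:counital}
Let $N\ge0$, and let $\e:Q\to\one$ be a chain map of bounded above complexes with cone $\eta:\one\to\FB$. We call $(Q,\e)$ \emph{$N$-counital} if $v(Q)\ge-N$ and both $v(Q\star\FB)$ and $v(\FB\star Q)$ are at least $N+1$. A complex is \emph{counital} if it is $N$-counital for some $N$.
\end{definition}

By Lemma \ref{lem:v}(3), an object of $\AS$ is $0$-counital exactly when it is a counital object. For the rest of this section we fix an $N$-counital complex $(Q,\e)$.

\begin{lemma}\label{lem:powers}
For all $j\ge1$ we have $v(Q^{\star j})\ge-N$, $v(Q^{\star j}\star\FB)\ge1$ and $v(\FB\star Q^{\star j})\ge1$.
\end{lemma}
\begin{proof}
If $v(Q^{\star j-1})\ge-N$, then $v(Q^{\star j}\star\FB)\ge-N+(N+1)=1$, and likewise on the other side. The triangle $Q^{\star j+1}\to Q^{\star j}\to Q^{\star j}\star\FB$ gives $v(Q^{\star j+1})\ge\min(v(Q^{\star j}),0)$. The lemma follows by induction.
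\end{proof}

\subsection{The bar complex}
Let $\AS^\oplus$ be obtained from $\AS$ by freely adjoining countable direct sums. Regard $\e$ as a closed map $e:Q[1]\to\one$ of degree $1$. Over $\AS^\oplus$ we form the tensor algebra
\[
\AB_Q:=\bigoplus_{j\ge0}Q[1]^{\star j},
\]
whose differential is the internal one plus the derivation extending $e$. We put $\PB_Q:=(\AB_Q/\one)[-1]$. Thus $\PB_Q$ is the total complex of $\cdots\to Q^{\star3}\to Q^{\star2}\to Q$, and $\AB_Q$ is the cone of a map $\tau:\PB_Q\to\one$. Let $\PB_{Q,k}\subset\PB_Q$ be the subcomplex of terms with $j\le k$. It is built from the complexes $Q^{\star j}[j-1]$ with $1\le j\le k$.

\begin{lemma}\label{lem:bar}
The complexes $\PB_Q$ and $\AB_Q$ are homotopy equivalent to objects of $\KC^-(\AS)$, and $\PB_Q$ is a limit of the $\PB_{Q,k}$. Moreover:
\begin{enumerate}
\item the maps $\e\star\AB_Q$ and $\AB_Q\star\e$ are null-homotopic;
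\item $v(\AB_Q)\ge-N$, and for $n\ge1$ we have $v(\PB_Q^{\star n})\ge-N$ and $v(\FB\star\PB_Q^{\star n})\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:powers} we can choose $Q_j\simeq Q^{\star j}$ in degrees $\le N$. Taking successive cones, we replace the sequence $\PB_{Q,k}$ by an equivalent sequence of termwise split inclusions with quotients $Q_{k+1}[k]$. Its union has finitely many summands in each degree, so it lies in $\KC^-(\AS)$. The quotient of this union by the $k$-th term lies in degrees $\le N-k$. This union and $\PB_Q$ are both homotopy colimits of the sequence $\PB_{Q,k}$ in $\KC(\AS^\oplus)$, so they are equivalent, compatibly with the maps from the $\PB_{Q,k}$.

For (1), let $h:Q[1]\star\AB_Q\to\AB_Q$ be multiplication in the tensor algebra. The Leibniz rule gives $[d,h]=e\star\AB_Q$, and right multiplication works in the same way. For (2), note that $\PB_Q^{\star n}$ is a limit of the $\PB_{Q,k}^{\star n}$. These are built from complexes $Q^{\star j}[s]$ with $j\ge1$ and $s\ge0$, so Lemma \ref{lem:powers} applies.
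\end{proof}

\subsection{Nilpotent complexes}
Call $X\in\KC^-(\AS)$ \emph{left nilpotent} if $\e^{\star k}\star X:Q^{\star k}\star X\to X$ is null-homotopic for some $k\ge1$. \emph{Right nilpotent} complexes are defined using $X\star\e^{\star k}$. By Lemma \ref{lem:bar}(1), $\AB_Q$ is both.

\begin{lemma}\label{lem:nilclosed}
Left nilpotent complexes are closed under shifts, cones, the functors $-\star W$, and the functor $\PB_Q\star-$.
\end{lemma}
\begin{proof}
Closure under shifts and $-\star W$ is clear. Let $X'\xrightarrow{i}X\to X''$ be a triangle with $\e^{\star a}\star X'=0$ and $\e^{\star b}\star X''=0$ in $\KC^-(\AS)$. Then $\e^{\star b}\star X=i\circ g$ for some $g:Q^{\star b}\star X\to X'$, and
\[
\e^{\star a+b}\star X=i\circ g\circ(\e^{\star a}\star Q^{\star b}\star X)=i\circ(\e^{\star a}\star X')\circ(Q^{\star a}\star g)=0.
\]
The last claim follows from the triangle $\PB_Q\star X\to X\to\AB_Q\star X$.
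\end{proof}

The next estimate does not depend on the order of nilpotence. This uniformity is what makes the powers of $\PB_Q$ converge.

\begin{lemma}\label{lem:contract}
If $X$ is left nilpotent, then $v(Q^{\star j}\star X)\ge v(X)+1$ for all $j\ge1$, and $v(\PB_Q^{\star n}\star X)\ge v(X)+n$ for all $n\geq 0$. The same holds on the other side for right nilpotent $X$.
\end{lemma}
\begin{proof}
Suppose $\e^{\star k}\star X\simeq0$. Then $X$ is a retract of $\Cone(\e^{\star k})\star X$. The complex $\Cone(\e^{\star k})$ is built from the $Q^{\star i}\star\FB$ with $0\le i<k$. So Lemma \ref{lem:powers} gives $v(Q^{\star j}\star\Cone(\e^{\star k}))\ge1$, which proves the first bound. It follows that $v(\PB_{Q,m}\star X)\ge v(X)+1$ for all $m$, and hence that $v(\PB_Q\star X)\ge v(X)+1$. Since $\PB_Q\star X$ is again left nilpotent, we may iterate.
\end{proof}

\subsection{The idempotent associated to $Q$}
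The map $\PB_Q^{\star n}\star\tau:\PB_Q^{\star n+1}\to\PB_Q^{\star n}$ has cone $\PB_Q^{\star n}\star\AB_Q$. By Lemma \ref{lem:contract} this cone has connectivity at least $n-N$. Lemma \ref{lem:tower} therefore provides $\PB_Q^\infty\in\KC^-(\AS)$ and compatible maps
\begin{equation}\label{eq:pi}
\pi_n:\PB_Q^\infty\to\PB_Q^{\star n},\qquad v(\Cone\pi_n)\ge n-N.
\end{equation}
We equip $\PB_Q^\infty$ with the map $\be:=\pi_0=\tau^{\star n}\circ\pi_n$.

\begin{theorem}\label{thm:main}
Let $\AS$ be an additive monoidal category, and let $(Q,\e)$ be an $N$-counital complex with cone $\FB$.
\begin{enumerate}
\item $\PB_Q^\infty$ is an idempotent coalgebra in $\KC^-(\AS)$, and $v(\PB_Q^\infty)\ge-N$.
\item $\PB_Q^\infty\star X\simeq X$ if and only if $\AB_Q\star X\simeq0$. Also, $\PB_Q^\infty\star X\simeq0$ if and only if $X$ is a limit of left nilpotent complexes. The mirror statements hold for $X\star\PB_Q^\infty$.
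\item $\PB_Q^\infty$ is the largest idempotent coalgebra $\PB'$ such that $v(\FB\star\PB')\ge1$.
\item Conversely, let $\PB'$ be any idempotent coalgebra in degrees $\le N$. Its subcomplex $Q'$ in degrees $[-2N-1,N]$ is $N$-counital, and $\PB'\simeq\PB_{Q'}^\infty$ over $\one$.
\end{enumerate}
In particular every idempotent coalgebra in $\KC^-(\AS)$ is obtained from a bounded counital complex.
\end{theorem}
\begin{proof}
Write $\PB=\PB_Q^\infty$, $\AB=\Cone(\be)$ and $\AB_n=\Cone(\tau^{\star n})$. By \eqref{eq:pi}, $\AB$ is a limit of the $\AB_n$. The complex $\AB_n$ is built from the $\PB_Q^{\star i}\star\AB_Q$ with $0\le i<n$. It is also built from the $\AB_Q\star\PB_Q^{\star i}$. By Lemma \ref{lem:nilclosed} and its mirror image, $\AB_n$ is both left and right nilpotent.

(1) If $X$ is left nilpotent, then $\PB\star X$ is a limit of the $\PB_Q^{\star n}\star X$, so it is contractible by Lemma \ref{lem:contract}. By Observation \ref{obs:limit}, $\PB\star X\simeq0$ also holds for limits of left nilpotent complexes. Likewise $X\star\PB\simeq0$ for limits of right nilpotent complexes. Taking $X=\AB$ shows that $\PB$ is idempotent. The bound on $v(\PB)$ follows from Lemma \ref{lem:bar}(2).

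(2) If $\PB\star X\simeq X$, then $\AB_Q\star X\simeq\AB_Q\star\PB\star X\simeq0$. If $\AB_Q\star X\simeq0$, then $\AB_n\star X\simeq0$ for all $n$, and so $\AB\star X\simeq0$. If $\PB\star X\simeq0$, then $X\simeq\AB\star X$ is a limit of the left nilpotent complexes $\AB_n\star X$. The converse was shown in (1).

(3) Lemma \ref{lem:bar}(2) gives $v(\FB\star\PB)\ge1$. Suppose $v(\FB\star\PB')\ge1$. The map $\AB_Q\star\eta$ is split mono by Lemma \ref{lem:bar}(1), so $\AB_Q\star\PB'\simeq0$ by Lemma \ref{lem:compare}. By (2), $\PB'\le\PB$.

(4) Apply Proposition \ref{prop:truncate} with $r=2N+1$. It shows that $Q'$ is $N$-counital and, together with (3), that $\PB'\le\PB^\infty_{Q'}$. The counit of $Q'$ factors through $\PB'$, so the complement $\AB'$ is left nilpotent with respect to $Q'$. By (2), $\PB_{Q'}^\infty\star\AB'\simeq0$, that is, $\PB_{Q'}^\infty\le\PB'$.
\end{proof}

\begin{remark}\label{rmk:stable}
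If $Q\star\AB_Q\simeq0$, then $\PB_Q\star\AB_Q\simeq0$, so the tower is constant from $n=1$ on and $\PB_Q^\infty\simeq\PB_Q$. This happens for a counital object \cite[Lemma 3.11]{Hog20}, so we recover Hogancamp's idempotent $\PB_C$.
\end{remark}

\begin{corollary}\label{cor:order}
Let $Q$ and $Q'$ be $N$-counital. Then
\[
\PB_Q^\infty\le\PB_{Q'}^\infty\quad\Longleftrightarrow\quad v\big(\AB_{Q'}\star\PB_Q^{\star 2N+2}\big)\ge1.
\]
\end{corollary}
\begin{proof}
By \eqref{eq:pi} we have $v(\AB_{Q'}\star\Cone\pi_{2N+2})\ge2$. So the right side is equivalent to $v(\AB_{Q'}\star\PB_Q^\infty)\ge1$. By Theorem \ref{thm:main}(2), the left side says that $\AB_{Q'}\star\PB_Q^\infty\simeq0$. These two conditions are equivalent by Lemma \ref{lem:compare}, applied to the unit of the dg algebra $\AB_{Q'}$ and to $X=\AB_{Q'}$.
\end{proof}

This test involves only finitely many terms of the bar complexes. Applied in both directions, it decides whether $Q$ and $Q'$ give the same idempotent.

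\section{Idempotents in non-positive degrees}\label{s:degreezero}

\subsection{The optimal hypothesis}
For morphisms $\e:C\to\one$ and $\e':C'\to\one$ in $\AS$, write $\e\le\e'$ if $\e$ factors through $\e'$. We call $\e$ and $\e'$ \emph{equivalent} if $\e\le\e'\le\e$.

\begin{theorem}\label{thm:zero}
For a morphism $\e:C\to\one$ in $\AS$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\e\le\e\star\e$.
\item[(b)] There is an idempotent coalgebra $\PB$ in degrees $\le0$ with $\PB^0=C$ and counit $\e$.
\end{enumerate}
This gives an isomorphism of posets between equivalence classes of such morphisms and idempotent coalgebras with $v(\PB)\ge0$. The idempotent $\PB$ in (b) is the bar complex of a two-term complex, and its complement is the infinite power of a three-term complex. Moreover, $\PB\star X\simeq0$ if and only if $\e\star X$ is null-homotopic.
\end{theorem}
\begin{proof}
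Assume (b). There is a chain map $\PB\to\PB\star\PB$ which commutes with the maps to $\one$ up to homotopy. The homotopy is zero because $\PB^1=0$. The degree zero component of this chain map therefore gives (a).

Assume (a), and write $\e=(\e\star\e)\circ\Delta$. Define
\begin{equation}\label{eq:f}
f:=(\e\star C\star\e)\circ(\Delta\star C)\circ\Delta\ \in\ \End(C).
\end{equation}
Then $\e f=\e$, and $f$ factors through each of $C\star\e$ and $\e\star C$. So $\e$ extends to a chain map from
\[
Q:=\big(C\xrightarrow{\id-f}\underline{C}\big)
\]
to $\one$. Let $\FB$ be its cone. Up to sign, the last differential of $Q\star\FB$ has components $\id-f$ and $C\star\e$. It is split epi because $\id=(\id-f)+f$. The same holds for $\FB\star Q$, so $Q$ is $0$-counital.

If $\e\star X\simeq0$, then $f\star X\simeq0$, and so $Q\star X\simeq0$. The mirror statement also holds. By Lemma \ref{lem:bar}(1) we get $Q\star\AB_Q\simeq0\simeq\AB_Q\star Q$. By Remark \ref{rmk:stable}, $\PB:=\PB_Q$ is idempotent, and its degree zero term is $C$. This proves (b).

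We have just seen that $\e\star X\simeq0$ implies $Q\star X\simeq 0$, hence $\PB\star X\simeq0$. The converse holds because $\e$ factors through $\PB$. The statement about posets is the case $N=r=0$ of Proposition \ref{prop:truncate}.

Finally let $Z=(\AB_Q/\FB)[-1]$, so that there is a triangle $Z\to\FB\to\AB_Q$. We have $v(Z)\ge1$ and $Z\star\AB_Q\simeq0$. Hence $\PB\star\FB^{\star n}\simeq\PB\star Z^{\star n}$ has connectivity at least $n$. This complex is the fibre of $\FB^{\star n}\to\AB_Q\star\FB^{\star n}\simeq\AB_Q$. So $\AB_Q$ is the limit of the system $\one\to\FB\to\FB^{\star2}\to\cdots$.
\end{proof}

\subsection{Krull--Schmidt categories}
\begin{corollary}\label{cor:KS}
If $\AS$ is Krull--Schmidt, then an idempotent coalgebra $\PB$ satisfies $v(\PB)\ge0$ if and only if $\PB\simeq\PB_C$ for some counital object $C$.
\end{corollary}
\begin{proof}
Suppose $v(\PB)\geq0$. In the equivalence class corresponding to $\PB$, choose $\e:C\to\one$ so that $C$ has as few indecomposable summands as possible. Then the right ideal $\{g\in\End(C):\e g=0\}$ contains no nonzero idempotent. Since $\End(C)$ is semiperfect, this ideal lies in the radical. It contains $\id-f$, with $f$ as in \eqref{eq:f}, so $f$ is invertible. Hence $C\star\e$ and $\e\star C$ are split epi, and $\PB\simeq\PB_C$ by Theorem \ref{thm:zero}. The converse is clear.
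\end{proof}

\section{Central idempotents and cells}\label{s:central}

In this section $\AS$ is Krull--Schmidt and rigid. An idempotent coalgebra $\PB$ is \emph{central} if $\PB\star X\simeq X\star\PB$ for all $X\in\KC^-(\AS)$. Tensor ideals are full subcategories closed under direct sums and retracts. A right tensor ideal is \emph{finitely generated} if it is the ideal $\overline{Y\star\AS}$ generated by a single object $Y$.

\subsection{Tensor ideals}
An object $Y$ has duals $Y^\vee$ and $\ld Y$, with structure maps including $\ev:Y\star Y^\vee\to\one$ and $c:\one\to Y\star\ld Y$. For $g:W\to\one$ and $g':\one\to W$, adjunction gives
\begin{gather}
g\star Y\text{ is split epi}\iff\ev\text{ factors through }g\iff Y^\vee\star g\text{ is split epi},\label{eq:ev}\\
g'\star Y\text{ is split mono}\iff c\text{ factors through }g'.\label{eq:coev}
\end{gather}

\begin{proposition}\label{prop:ideals}
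The map $\PB\mapsto\IS(\PB):=\{Y\in\AS:\PB\star Y\simeq Y\}$ is an isomorphism of posets from the idempotent coalgebras with $v(\PB)\ge0$ to the finitely generated right tensor ideals. Such a $\PB$ is central if and only if $\IS(\PB)$ is two-sided.
\end{proposition}
\begin{proof}
By Corollary \ref{cor:KS} we may take $\PB=\PB_C$. We use the following facts from \cite[Lemmas 2.6, 2.7 and Theorem 3.12]{Hog20}. The ideal $\overline{C\star\AS}$ consists of those $Y$ for which $\e\star Y$ is split epi. The idempotent $\PB_C$ fixes, from the left, exactly the complexes equivalent to complexes over this ideal. For counital objects, $\e\le\e'$ if and only if $C\in\overline{C'\star\AS}$. The mirror statements also hold.

So $\IS(\PB_C)=\overline{C\star\AS}$, and our map is an embedding of posets. By \eqref{eq:ev}, $(Y\star Y^\vee,\ev)$ is counital and generates the same right ideal as $Y$. So the map is onto.

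If $\PB$ is central, then $\IS(\PB)$ is clearly two-sided. Conversely, suppose $\IS(\PB)$ is two-sided. By \eqref{eq:ev} we have $\overline{\AS\star C}=\IS(\PB)^\vee$, so this ideal is two-sided too. For any complex $X$, the terms of $X\star\PB$ lie in $\overline{C\star\AS}$ and those of $\PB\star X$ lie in $\overline{\AS\star C}$. Hence $X\star\PB\simeq\PB\star X\star\PB\simeq\PB\star X$.
\end{proof}

\subsection{Regular objects}
It remains to decide when a central idempotent must satisfy $v(\PB)\ge0$. Recall that a morphism to an indecomposable object is \emph{radical} if it is not split epi, and that sums of radical morphisms are radical.

\begin{definition}
An indecomposable $Y$ is \emph{regular} if there are $Z\in\AS$ and $g:Y\star Z\to\one$ such that $g\star Y$ is split epi, while $(g\circ(r\star Z))\star Y$ is radical for every radical $r:Y'\to Y$.
\end{definition}

\begin{lemma}\label{lem:square}
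Suppose every indecomposable of $\AS$ is regular. Then for each $X\in\KC^-(\AS)$ there is $Z\in\AS$ with $v(X\star Z\star X)=2v(X)$.
\end{lemma}
\begin{proof}
We may assume $v(X)=-t$ is finite and $X$ lies in degrees $\le t$. After Gaussian elimination we may also assume that $d:X^{t-1}\to X^t$ is in the radical of $\AS$. Since $X^t\ne0$, there is a projection $q:X^t\to Y$ onto an indecomposable summand, and $r:=qd$ is radical. Choose $Z$ and $g$ for $Y$, and consider the split epimorphism
\[
\phi:=(g\star Y)\circ(q\star Z\star q):\ X^t\star Z\star X^t\to Y.
\]
The map $\phi\circ(d\star Z\star X^t)$ factors through $(g\circ(r\star Z))\star Y$. The map $\phi\circ(X^t\star Z\star d)$ factors through $r$. Both are therefore radical, so the last differential of $X\star Z\star X$ is not split epi. Now apply Lemma \ref{lem:v}(3).
\end{proof}

By a \emph{duality} on $\AS$ we mean a monoidal equivalence $\DD:\AS^{\mathrm{op}}\to\AS$, preserving the order of tensor factors, such that each indecomposable $X$ satisfies $\DD X\cong X\star L$ for some invertible object $L$ depending on $X$. In examples $L$ is a grading shift.

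\begin{lemma}\label{lem:duality}
If $\AS$ has a duality, then every indecomposable $Y$ is regular.
\end{lemma}
\begin{proof}
Decompose $Y\star Y^\vee$ into indecomposables. Since $\End(Y)$ is local and $\ev\star Y$ is split epi, some component $\delta:D\to\one$ of $\ev$ has $\delta\star Y$ split epi. By \eqref{eq:ev}, $g\star Y$ is split epi if and only if $\delta$ factors through $g$. If $\delta=\delta hs$, then $hs$ is invertible, because $\delta\ne0$ and $\End(D)$ is local. Hence for $h:W\to D$,
\begin{equation}\label{eq:duflo}
(\delta h)\star Y\text{ is split epi}\iff h\text{ is split epi}.
\end{equation}

Put $u:=\DD\delta:\one\to U:=\DD D$, and write $U\cong D\star L$ with $L$ invertible. The object $\DD Y$ is an invertible twist of $Y$. So $g'\star Y$ is split mono if and only if $u$ factors through $g'$. Comparing with \eqref{eq:coev} gives $c=i_0u$ and $u=p_0c$ for some $i_0,p_0$. Then $p_0i_0u=u\ne0$, so $i_0$ is split mono.

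Let $V$ be the quotient of $\Hom(U,Y\star\ld Y)$ by the maps which are not split mono. It is a left module over $E=\End(Y)$, and a right vector space over the residue division ring $K$ of $\End(U)$. We have $[i_0]\ne0$, and $[i]=0$ whenever $iu=0$.

Let $r:Y'\to Y$ and $j:U\to Y'\star\ld Y$ be arbitrary. By adjunction $ju=(t\star\ld Y)\circ c$ for some $t:Y\to Y'$. It follows that
\[
[(r\star\ld Y)\circ j]=rt\cdot[i_0].
\]
Taking $r=\id$ shows that $V=E\cdot[i_0]$. So $\mathfrak mV\ne V$, where $\mathfrak m$ is the radical of $E$. If $r$ is radical, the same formula shows that $[(r\star\ld Y)\circ j]\in\mathfrak mV$.

Choose a nonzero $K$-linear functional on $V$ which kills $\mathfrak mV$. By the Krull--Schmidt property it is given by composition with a split epimorphism $p:Y\star\ld Y\to U$. Then $p\circ(r\star\ld Y)$ is radical for all radical $r$. By \eqref{eq:duflo}, we may take $Z=\ld Y\star L^{-1}$ and $g=\delta\circ(p\star L^{-1})$.
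\end{proof}

Next let $\AS$ be \emph{fiat} over $\C$, that is, a fiat $2$-category with one object in the sense of \cite{MM,KMMZ}. In particular $\AS$ is Hom-finite, has finitely many indecomposables, and has isomorphic left and right duals. We use \cite[Theorem 2]{KMMZ}: in a simple transitive $2$-representation of a fiat $2$-category, each $1$-morphism in the apex sends every object of the abelianization to a projective object. The $1$-morphisms in the apex act nontrivially, by definition.

\begin{lemma}\label{lem:fiat}
If $\AS$ is fiat, then every indecomposable $Y$ is regular.
\end{lemma}
\begin{proof}
Call a morphism $\gamma$ \emph{visible} if $\id_Y$ factors through $\gamma\star Z$ for some $Z$. Every map $W\star Z\to Y$ has the form $(\ev_W\star Y)\circ(W\star z)$. So $\gamma:Y_1\to W$ is visible if and only if $(\ev_W\circ(\gamma\star W^\vee))\star Y$ is split epi. It therefore suffices to find a visible $\gamma:Y\to W$ such that $\gamma r$ is invisible for all radical $r:Y'\to Y$.

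We need only test $Y'\in\overline{Y\star\AS}$. Indeed, by adjunction any map $Y\to Y'\star Z$ factors through $a\star Z$ for some $a:Y\star Z^\vee\to Y'$. So if $\gamma r$ is visible, then so is some $\gamma ra$.

The invisible morphisms form the maximal $\AS$-stable ideal of $\overline{Y\star\AS}$. The quotient is a cell $2$-representation, with $\AS$ acting on the right, and so is simple transitive. Let $M$ be the simple top of $Y$ in its abelianization. By the quoted theorem and transitivity, there is $Z\in\AS$ such that $-\star Z$ takes projective values and $Y$ is a summand of some $W_0\star Z$. By adjunction $M\star Z^\vee\ne0$. Hence the unit $M\to M\star Z^\vee\star Z$ embeds $M$ in a projective object $W$. A lift of the composite $Y\to M\to W$ is the required $\gamma$.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{thm:central}
Let $\AS$ be a rigid Krull--Schmidt category in which every indecomposable is regular. This holds if $\AS$ has a duality or is fiat. Then every central idempotent coalgebra in $\KC^-(\AS)$ is of the form $\PB_C$ for a counital object $C$. The map $\PB\mapsto\IS(\PB)$ identifies the poset of central idempotent coalgebras with the poset of two-sided tensor ideals which are finitely generated as right ideals.
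\end{theorem}
\begin{proof}
Let $\PB$ be central, and choose $Z$ for $X=\PB$ as in Lemma \ref{lem:square}. Since $\PB\star Z\star\PB\simeq Z\star\PB$, we get $2v(\PB)=v(Z\star\PB)\ge v(\PB)$. So $v(\PB)\ge0$. Now apply Corollary \ref{cor:KS} and Proposition \ref{prop:ideals}.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{Hecke and Temperley--Lieb categories}
Let $\mathcal H$ be the diagrammatic Hecke category of a Coxeter group $W$ over a field of any characteristic, as in \cite{EW}. It is rigid and Krull--Schmidt, with indecomposables $B_w(i)$. Flipping diagrams upside down is a duality which sends $B_w(i)$ to $B_w(-i)$. Theorem \ref{thm:central} therefore applies for every $W$. For finite $W$ all tensor ideals are finitely generated, and we obtain the following.

\begin{corollary}
Let $W$ be finite. The central idempotent coalgebras in $\KC^-(\mathcal H)$ correspond bijectively to the downward closed sets of two-sided cells of $\mathcal H$. The idempotent coalgebras in non-positive degrees correspond bijectively to the downward closed sets of right cells.
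\end{corollary}

For Soergel bimodules for $S_n$ in characteristic zero, the central idempotents are thus indexed by the order ideals in the dominance order on partitions of $n$.

\begin{example}
Consider Bar-Natan's categorification of the Temperley--Lieb algebra on $n$ strands over a field, as in \cite[\S5.2]{Hog20}. Reversing cobordisms gives a duality, and the two-sided cells are indexed by through-degree. So there are exactly $\lfloor n/2\rfloor+2$ central idempotent coalgebras, namely $0$ and the complexes $\PB_{n,k}$ of \emph{loc.\ cit.}
\end{example}

\subsection{Idempotents which do not come from counital objects}
\begin{example}\label{ex:conjugate}
Let $W=S_3=\langle s,t\rangle$. Let $\PB_s$ be the idempotent of the counital object $B_s(-1)$, and let $T=(B_t\to\one(1))$ be the Rouquier complex of $t$. Then $\PB=T\star\PB_s\star T^{-1}$ is an idempotent coalgebra. We claim that $v(\PB)<0$.

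Otherwise $\PB\simeq\PB_C$ for some $C$, by Corollary \ref{cor:KS}. Now $\PB$ fixes the minimal complex $T\star B_s=(B_{ts}\to B_s(1))$, so it fixes the terms of this complex, including $B_s$. Thus $\PB_s$ fixes the minimal complex $T^{-1}\star B_s=(B_s(-1)\to B_{ts})$. This gives $B_{ts}\in\overline{B_s\star\mathcal H}$, which is false because $s$ is not a left descent of $ts$.
\end{example}

\begin{example}\label{ex:perfect}
Let $\Lambda=\Z[A_5]$, with augmentation ideal $I$. Since $A_5$ is perfect, $I=I^2$. Let $\AS$ consist of the summands of finite sums of the bimodules $\Lambda$ and $\Lambda\otimes_\Z\Lambda$. Choose a free bimodule $C$ and a map $\e:C\to\Lambda$ with image $I$. Then $\e\le\e\star\e$, so Theorem \ref{thm:zero} gives an idempotent in non-positive degrees.

Suppose $\e$ were equivalent to a counital object $C'$. Then $C'=C'I$. But $C'$ is a finitely generated projective right $\Lambda$-module, so it is rationally free by Swan's theorem \cite{Sw}. This forces $C'=0$, contradicting $I\neq0$.
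\end{example}

\subsection{An example from the Delannoy category}
\begin{theorem}\label{thm:delannoy}
There is a Hom-finite, Krull--Schmidt, rigid symmetric monoidal category $\AS$ over $\C$ and an idempotent coalgebra $\PB\in\KC^-(\AS)$, with complement $\AB$, such that $v(\PB)=-1$ and every bounded $X$ with $X\star\AB\simeq0$ is contractible. Consequently:
\begin{enumerate}
\item $\PB$ is central, but it is not $\PB_C$ for any counital object $C$;
\item $\AB$ is not the limit of a system $\one\to\FB\to\FB^{\star2}\to\cdots$, with maps $\eta\star\FB^{\star n}$, for any bounded $\FB$;
\item $\PB\to\one$ is not the bar complex $\PB_Q\to\one$ of any bounded counital complex $Q$.
\end{enumerate}
\end{theorem}

We first recall what we need from \cite{HSS}. Let $G$ be the group of order-preserving bijections of $\R$. For finite $\Gamma\subset\R$, let $G(\Gamma)$ be its pointwise stabilizer. The Delannoy category $\DS$ is a semisimple, Hom-finite, rigid symmetric monoidal category. Its objects have underlying vector spaces, which detect exactness.

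For a $G$-stable subset $X\subset\R^n$, the object $\Fun(X)$ is the space of functions on $X$ which are invariant under some $G(\Gamma)$. We have $\Fun(X)\otimes\Fun(X')=\Fun(X\times X')$. Morphisms between these objects are integral operators with $G$-invariant kernels, for the measure which gives a point mass $1$ and an open interval mass $-1$. They include pullbacks along $G$-maps and multiplication by invariant functions. Let $\R^{(n)}$ denote the set of increasing $n$-tuples. We use two further facts.

\begin{itemize}
\item[(D1)] The simple objects $L_\lambda$ are indexed by words $\lambda$ in the letters $\bullet$ and $\circ$. We have $L_\emptyset=\one$ and $L_\bullet^\vee=L_\circ$. The multiplicity of $L_\lambda$ in $\Fun(\R^{(n)})$ is $\binom{n}{|\lambda|}$.
\item[(D2)] Restriction to $G(0)\cong G\times G$ is a monoidal functor $\Res$ to a semisimple category with simple objects $L_\alpha\boxtimes L_\beta$, and $\Hom(Y,\Fun(\R)\otimes Y')\cong\Hom(\Res Y,\Res Y')$. If $|\lambda|=n$, then $\Res L_\lambda$ is the sum of $2n+1$ distinct simple objects $L_\alpha\boxtimes L_\beta$. These are the $n+1$ with $\lambda=\alpha\beta$, and the $n$ with $\lambda=\alpha a\beta$ for a letter $a$.
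\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:delannoy}]
\emph{Step 1: the category.} Let $S=\Fun(\R)=\one\oplus L_\bullet\oplus L_\circ$ be the algebra of step functions. Let $R\subset S$ consist of the left-continuous step functions. Consider the morphism
\[
\phi\mapsto\Big(x\mapsto-\int_{y<x}\phi(y)\,dy\Big).
\]
It fixes $1$ and each $1_{(a,\infty)}$, and it sends $1_{\{a\}}$ to $-1_{(a,\infty)}$. So it is a projection onto $R$, and $R$ is a subobject. It is the sum of $\one$ and one of $L_\bullet,L_\circ$. Moreover, $R^{\otimes n}\otimes\Fun(X)$ consists of the functions in $\Fun(\R^n\times X)$ which are left-continuous in each of the first $n$ variables.

Let $R_\Gamma\cong\C^{|\Gamma|+1}$ be the algebra of left-continuous step functions with jumps in $\Gamma$. We claim that
\begin{equation}\label{eq:invariants}
(R^{\otimes n})^{G(\Gamma)}=R_\Gamma\otimes_\C\cdots\otimes_\C R_\Gamma.
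\end{equation}
Let $\phi$ be in the left side. We must show that $\phi$ has no jump in the variable $x_i$ at a point $t\notin\Gamma$. By invariance, this could only happen when some other variables equal $t$. Slide those variables slightly to the left, one at a time. This does not change the value of $\phi$. It leads to the same $G(\Gamma)$-orbit whether $x_i$ equals $t$ or is slightly larger, so there is no jump. This proves \eqref{eq:invariants}.

In particular $R$ is a subalgebra of $S$. Let $\AS$ be the category of projective $R$-modules in $\DS$, with $\star=\otimes_R$. Its objects are the summands of the free modules $R\otimes Y$. It is Hom-finite, Krull--Schmidt, rigid and symmetric.

\emph{Step 2: the idempotent.} Let $\AB\to S$ be the bar resolution of the $R$-module $S$, with $\AB^{-n}=R\otimes R^{\otimes n}\otimes S$. Let $\eta:R\to\AB$ send $r$ to $r\otimes1$. The complex $S\otimes_R\AB$ has terms $S\otimes R^{\otimes n}\otimes S$, which consist of functions $\phi(y;x_1,\dots,x_n;z)$.

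By \eqref{eq:invariants}, the $G(\Gamma)$-invariants of this complex split as a direct sum over the $G(\Gamma)$-orbits of pairs $(y,z)$. The summand for $(y,z)$ is the ordinary bar complex computing $\operatorname{Tor}^{R_{\Gamma'}}(\C_y,\C_z)$. Here $\Gamma'=\Gamma\cup\{y,z\}$, and $\C_y,\C_z$ are the evaluation characters. The algebra $R_{\Gamma'}$ is semisimple, and the two characters differ when $y\ne z$. So the homology is $\C$ in degree zero when $y=z$, and vanishes otherwise. Taking the union over $\Gamma$, we find that multiplication $S\otimes_R\AB\to S$ is a quasi-isomorphism.

The map $\AB\star\AB\to S\otimes_R\AB$ is also a quasi-isomorphism, because $\AB$ is a bounded above complex of free modules. The composite
\[
\AB\xrightarrow{\eta\star\AB}\AB\star\AB\to S\otimes_R\AB\to S
\]
is the augmentation. So $\eta\star\AB$ is a quasi-isomorphism of bounded above complexes of projectives, and hence a homotopy equivalence. By symmetry so is $\AB\star\eta$. Thus $\PB:=\Cone(\eta)[-1]$ is an idempotent coalgebra. It lies in degrees $\le1$, and its last differential has cokernel $S/R\ne0$. So $v(\PB)=-1$.

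\emph{Step 3: bounded complexes.} Evaluation at $0$ is a map of algebras $\Res S\to\one$. It defines a monoidal functor $\Phi$ on $\AS$ by $\Phi(M)=\one\otimes_{\Res R}\Res M$, and $\Phi(R\otimes Y)=\Res Y$. This functor factors through $S\otimes_R-$, so $\Phi(\AB)\simeq\one$ by Step 2. It therefore suffices to show that a bounded complex $X$ with $\Phi(X)\simeq0$ is contractible.

Let $|\lambda|=n$ and $0\le j\le n$, and write $\lambda=\alpha\beta$ with $|\alpha|=j$. Let $\Phi_{\lambda,j}(M)$ be the multiplicity space of $L_\alpha\boxtimes L_\beta$ in $\Phi(M)$. By (D2), for $|\mu|\le n$ the space $\Phi_{\lambda,j}(R\otimes L_\mu)$ is one-dimensional if $\mu=\lambda$, and zero otherwise. We claim that the resulting algebra map
\begin{equation}\label{eq:end}
\End_\AS(R\otimes L_\lambda)\to\prod_{j=0}^n\End\big(\Phi_{\lambda,j}(R\otimes L_\lambda)\big)=\C^{n+1}
\end{equation}
is an isomorphism.

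By duality and semisimplicity, $L_\lambda$ has the same multiplicity $m$ in $L_\bullet\otimes L_\lambda$ as in $L_\circ\otimes L_\lambda$. By (D2), $1+2m=2n+1$. So the source of \eqref{eq:end} has dimension $1+m=n+1$, and it is enough to prove surjectivity.

For $0\le i\le n$, let $\theta_i$ be the indicator function of $\{y_i<x\le y_{i+1}\}$ on $\R\times\R^{(n)}$, where $y_0=-\infty$ and $y_{n+1}=\infty$. It is left-continuous in $x$. So multiplication by $\theta_i$ is an idempotent endomorphism of the $R$-module $R\otimes\Fun(\R^{(n)})$, and these idempotents sum to the identity. The image of $\Phi(\theta_i)$ is
\[
\Fun(\R^{(i)})\boxtimes\big(\Fun(\R^{(n-i)})\oplus\Fun(\R^{(n-i-1)})\big),
\]
with the last summand omitted if $i=n$. By (D1) this contains $L_\alpha\boxtimes L_\beta$ only if $i=j$. So $\theta_i$ acts by $\delta_{ij}$ on the line $\Phi_{\lambda,j}(R\otimes\Fun(\R^{(n)}))=\Phi_{\lambda,j}(R\otimes L_\lambda)$. Compressing the $\theta_i$ to the summand $R\otimes L_\lambda$ proves the claim.

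It follows that $R\otimes L_\lambda=\bigoplus_jY_{\lambda,j}$, where $\End(Y_{\lambda,j})=\C$ and $\Phi_{\lambda,j}(Y_{\lambda,j})\ne0$. Moreover $\Phi_{\lambda,j}$ kills every other $Y_{\mu,i}$ with $|\mu|\le|\lambda|$. Every indecomposable of $\AS$ is some $Y_{\lambda,j}$.

Now let $X$ be a nonzero bounded minimal complex, and choose a summand $Y_{\lambda,j}$ of one of its terms with $|\lambda|$ maximal. Then $\Phi_{\lambda,j}(X)$ is nonzero. Its differential is induced by non-invertible endomorphisms of $Y_{\lambda,j}$, so it vanishes. Hence $\Phi(X)\not\simeq0$.

\emph{Step 4: the consequences.} Statement (1) holds because $\AS$ is symmetric and $v(\PB)<0$. For (2), suppose there is such a system, and put $Q=\Cone(\eta)[-1]$. The cones $Q\star\FB^{\star n}[1]$ of the transition maps have connectivity tending to $\infty$, so $Q\star\AB\simeq0$. By Step 3, $Q\simeq0$. Then $\AB\simeq\one$ and $\PB\simeq\PB\star\AB\simeq0$, a contradiction.

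For (3), suppose $\PB\simeq\PB_Q$ over $\one$, and put $X=Q\star\AB_Q$. Since $\AS$ is symmetric, $X$ is left nilpotent. By Lemma \ref{lem:contract}, $v(Q^{\star j}\star\AB_Q)\ge v(X)+1$ for $j\ge2$. As $\PB_Q\star\AB_Q\simeq0$, we have $X\simeq(\PB_Q/Q)\star\AB_Q[-1]$. The complex $\PB_Q/Q$ is a limit of complexes built from the $Q^{\star j}[j-1]$ with $j\ge2$. So $v(X)\ge v(X)+1$, which means $X\simeq0$. Again $Q\simeq0$ and $\PB\simeq0$, a contradiction.
\end{proof}

\end{document}
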